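\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{{\rm e}}
\newcommand{\f}{{\cal F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\LARGE\bf Fleming-Viot flows and branching processes:\\[2mm]
A short proof of the limit theorems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 8mm

\noindent{\bf Summary.} {\small Bertoin and Le Gall proved that rescaled generalized Fleming-Viot flows converge to flows of continuous-state branching processes. We derive this theorem from one elementary estimate. At time $t$, the Laplace transforms of a Fleming-Viot process and of the branching process with the same jump measure $\nu$ differ by at most $t\int r^2\nu(dr)$, whatever the initial state and the Laplace parameter. Since the parameter may be sent to infinity, the estimate also controls the number of blocks of the dual coalescent. We thus obtain short proofs of the hydrodynamic limit and of the small time asymptotics for block sizes, which are due to the same authors.}

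\vskip 3mm
\noindent{\bf Key words.} {\small Fleming-Viot process, continuous-state branching process, $\Lambda$-coalescent, Laplace transform, coming down from infinity.}

\vskip 3mm
\noindent{\bf A.M.S. Classification.} {\tt 60 F 17, 60 J 80, 60 J 90.}

\section{Introduction}

Martingale proofs of limit theorems usually go by compactness: One extracts a limit point, finds a martingale problem that it solves, and shows that this problem has only one solution. When the expected limit is a branching process, its Laplace transform is known, and one may try instead to estimate the distance to it directly. We show here that this is very easy for generalized Fleming-Viot flows.

Such a flow $(F_t(x);t\geq0,x\in[0,1])$ describes a population of unit mass, in which $F_t(x)$ is the mass descended at time $t$ from the ancestors in $[0,x]$. It is governed by a measure $\nu$ on $]0,1]$ for which $\Lambda(dr)=r^2\nu(dr)$ is finite. At rate $\nu(dr)$, the offspring of a randomly chosen individual replaces a fraction $r$ of the population. By \cite{BLG1}, the genealogy is the $\Lambda$-coalescent of Pitman \cite{Pi} and Sagitov \cite{Sa}.

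The main theorem of Bertoin and Le Gall \cite{BLG3} says that, when the total mass $a$ is large, families with mass of order one evolve as independent continuous-state branching processes (Theorem \ref{main} below). They deduced from it a hydrodynamic limit for the block sizes of the coalescent (Theorem \ref{hydro}). When $\nu$ has a regularly varying tail, they also obtained the small time behavior of the flow and of the block sizes (Theorems \ref{small} and \ref{blocks}). Our purpose is to give simpler proofs of these four theorems, with no loss of strength and without using any result of \cite{BLG3}.

The argument rests on an inequality (Lemma \ref{key}) whose simplest case is
\begin{equation}\label{intro}
\Big|\E[\e^{-qF_t(x)}]-\E[\e^{-qZ(t,x)}]\Big|\leq t\,\Lambda(]0,1]),\qquad q,t\geq0,\ x\in[0,1].
\end{equation}
Here $Z(\cdot,x)$ is the critical branching process with L\'evy measure $\nu$, started from $x$. To prove it, we apply the two generators to an exponential function and compare the results by Jensen's inequality. The right-hand side vanishes in the scaling limit, and both the convergence of the marginals and tightness follow in a few lines. As the bound does not involve $q$, it holds for $q=\infty$ too. It then compares extinction probabilities, about which weak convergence gives only one-sided information. This settles the delicate point of Theorem \ref{blocks}, which is the upper bound on the number of blocks.

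In \cite{BLG3}, Theorem \ref{main} is obtained by proving the convergence of the three semimartingale characteristics, identifying those of a limit point, and showing that they determine its law. Theorem \ref{hydro} relies there on a convergence criterion for processes with exchangeable increments, and Theorem \ref{blocks} on an additional coupling with a time-changed random walk. None of these steps is needed below. A second proof of Theorem \ref{main} is due to Dawson and Li \cite{DL}, who deduce it from scaling limits for measure-valued processes. Their setting is wider than ours, as it allows immigration and a Kingman component. For the number of blocks, almost sure asymptotics were found in \cite{BBS} for beta-coalescents, and by Berestycki, Berestycki and Limic \cite{BBL1} in general. The latter authors also coupled coalescents and branching processes through the lookdown construction \cite{BBL2}.

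Several of our ingredients are classical. Running the Laplace exponent backwards in time is the usual duality method (cf.\ Section 4.4 of \cite{EK}). It is used in \cite{BLG3} to characterize the limit, whereas we apply it before passing to the limit. Exponential test functions are a standard tool for scaling limits of population models, including for tightness; see \cite{Da,BCM}. The closest relative of (\ref{intro}) that we know is the estimate of \cite{BBL1} for the drift of the logarithm of the number of blocks, whose error is also of order $\Lambda(]0,1])$. We are not aware of an earlier statement of (\ref{intro}) itself.

Section 2 fixes the notation for branching processes, and Section 3 contains the whole proof of the main theorem. The hydrodynamic limit is treated in Section 4 and the small time results in Section 5.

\medskip
\noindent{\bf Notation.} We set $\phi(z)=\e^{-z}-1+z$ for $z\in\R$, and $\langle\mu,f\rangle=\int f\,d\mu$. We write ${\cal M}_{\rm F}$ for the finite measures on $]0,\infty[$ with the weak topology, and ${\cal M}_{\rm R}$ for the Radon measures on $]0,\infty[$ with the vague topology.

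\section{Branching flows and their Laplace exponents}

Fix a critical branching mechanism
$$\Psi(q)=\sigma q^2+\int_{]0,\infty[}\phi(qr)\,\pi(dr),\qquad q\geq0,$$
where $\sigma\geq0$ and $\int(r\wedge r^2)\pi(dr)<\infty$. This function is convex and of class $C^1$, and $\Psi(0)=\Psi'(0)=0$. Let $u_t(q)\in[0,q]$ be the solution of
\begin{equation}\label{ode}
\partial_tu_t(q)=-\Psi(u_t(q)),\qquad u_0(q)=q.
\end{equation}
We write $u_t(\infty)$ for its increasing limit as $q\to\infty$. When $q$ is a vector, $u_t$ acts on each coordinate.

Let $(Z(t,x);t,x\geq0)$ be the associated branching flow. Its law is specified as follows. For $0=x_0\leq x_1\leq\cdots\leq x_p$, the vector $V_t=(Z(t,x_i)-Z(t,x_{i-1}))_{1\leq i\leq p}$ is a c\`adl\`ag process started from $(x_i-x_{i-1})_{1\leq i\leq p}$, and
\begin{equation}\label{csbp}
\E[\e^{-q\cdot V_{s+t}}\mid V_r,r\leq s]=\e^{-u_t(q)\cdot V_s},\qquad q\in\R_+^p.
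\end{equation}
Thus $Z(t,\cdot)$ is a subordinator with Laplace exponent $u_t$. Its drift $d_t$ and its L\'evy measure $\lambda_t$ satisfy
\begin{equation}\label{LK}
u_t(q)=qd_t+\int(1-\e^{-qr})\,\lambda_t(dr).
\end{equation}

Suppose that critical branching mechanisms $\Psi_a$ converge pointwise to $\Psi$ as $a\to\infty$, and let $u^{(a)}$ solve (\ref{ode}) for $\Psi_a$. By monotonicity, $\Psi_a\to\Psi$ locally uniformly. Gronwall's lemma then gives, for all $t,K\geq0$,
\begin{equation}\label{gronwall}
\sup_{[0,K]}|u^{(a)}_t-u_t|\leq t\,\e^{t\Psi'(K)}\sup_{[0,K]}|\Psi_a-\Psi|\longrightarrow0.
\end{equation}

\section{Convergence of Fleming-Viot flows}

We start from the same description of the Fleming-Viot flow as \cite{BLG3}, namely Theorem 2 in \cite{BLG2}. For finitely many initial points $x$, the processes $F_\cdot(x)$ can be realized jointly, on a space with a filtration $(\f_t)$, as c\`adl\`ag martingales with values in $[0,1]$ which are nondecreasing in $x$ and solve
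\begin{equation}\label{sde}
F_t(x)=x+\int_{[0,t]\times]0,1[\times]0,1]}r\,\big({\bf 1}_{\{v\leq F_{s-}(x)\}}-F_{s-}(x)\big)\,\widetilde M(ds,dv,dr).
\end{equation}
Here $\widetilde M$ is a compensated $(\f_t)$-Poisson measure with intensity $ds\,dv\,\nu(dr)$.

For each $a>0$, let $\tilde F^{(a)}$ be the flow governed by a measure $\tilde\nu^{(a)}$ on $]0,1]$ with a finite second moment. Let $\nu^{(a)}$ be the image of $\tilde\nu^{(a)}$ under $r\mapsto ar$, which is a measure on $]0,a]$. We put
$$F^{(a)}_t(x)=a\,\tilde F^{(a)}_{at}(x/a),\qquad x\in[0,a],$$
and
$$\Psi_a(q)=\int\phi(qr)\,\nu^{(a)}(dr),\qquad \kappa_a=\frac1a\int r^2\,\nu^{(a)}(dr).$$
As above, $u^{(a)}$ denotes the solution of (\ref{ode}) for $\Psi_a$.

The hypothesis of \cite{BLG3}, called (H) there, is that $(r\wedge r^2)\nu^{(a)}(dr)\to(r\wedge r^2)\pi(dr)$ in ${\cal M}_{\rm F}$. Since $r\mapsto\phi(qr)/(r\wedge r^2)$ is bounded and continuous, (H) implies the following condition, with $\sigma=0$.

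\medskip
\noindent{\bf Assumption} (H$'$). {\it For every $q\geq0$, $\Psi_a(q)\to\Psi(q)$ as $a\to\infty$.}
\medskip

This assumption forces
\begin{equation}\label{kappa}
\lim_{a\to\infty}\kappa_a=0.
\end{equation}
Indeed $z^2\leq3\phi(z)$ on $[0,1]$, so that by convexity $\kappa_a\leq3a\Psi_a(1/a)\leq3\Psi_a(q)/q$ whenever $a\geq1/q$. Now let $a\to\infty$ and then $q\to0$.

\begin{theorem}\label{main}
Suppose that {\rm(H)}, or merely {\rm(H$'$)}, holds, and let $0\leq x_1\leq\cdots\leq x_p$. Then, in the Skorokhod space $\D(\R_+,\R^p)$,
$$\big((F^{(a)}_t(x_1),\ldots,F^{(a)}_t(x_p));t\geq0\big)\xrightarrow[a\to\infty]{\rm(d)}\big((Z(t,x_1),\ldots,Z(t,x_p));t\geq0\big).$$
\end{theorem}

\noindent{\bf Proof:} For $a\geq x_p$, set $Y_t=Y^{(a)}_t=(F^{(a)}_t(x_i)-F^{(a)}_t(x_{i-1}))_{1\leq i\leq p}$, where $x_0=0$. We keep the notation $(\f_t)$ for the filtration on the new time scale. It suffices to show that $Y^{(a)}$ converges to the process $V$ of Section 2. The point is that $Y$ nearly satisfies (\ref{csbp}).

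\begin{lemma}\label{key}
Whatever the measure $\tilde\nu^{(a)}$, we have for every bounded stopping time $\tau$, every $t\geq0$ and every $q\in\R_+^p$,
$$\Big|\E[\e^{-q\cdot Y_{\tau+t}}\mid\f_\tau]-\e^{-u^{(a)}_t(q)\cdot Y_\tau}\Big|\leq t\kappa_a\qquad\hbox{a.s.}$$
\end{lemma}

We first show how the theorem follows. Let $0\leq t_1<\cdots<t_k$ and $q^1,\ldots,q^k\in\R_+^p$. Put
$$w=u_{t_1}\Big(q^1+u_{t_2-t_1}\big(q^2+\cdots+u_{t_k-t_{k-1}}(q^k)\big)\Big),$$
and define $w^{(a)}$ likewise from $u^{(a)}$. Conditioning successively at times $t_{k-1},\ldots,t_1,0$, we get from (\ref{csbp}) and from the lemma
$$\E\Big[\e^{-\sum_jq^j\cdot V_{t_j}}\Big]=\e^{-w\cdot V_0},\qquad
\Big|\E\Big[\e^{-\sum_jq^j\cdot Y_{t_j}}\Big]-\e^{-w^{(a)}\cdot V_0}\Big|\leq t_k\kappa_a.$$
Since $w^{(a)}\to w$ by (\ref{gronwall}) and $\kappa_a\to0$, the finite-dimensional marginals converge.

By Aldous' criterion (\cite{Al}, or Theorems 16.10 and 16.11 in \cite{Ka2}), this convergence holds in $\D(\R_+,\R^p)$ provided that
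$$Y^{(a_n)}_{\tau_n+h_n}-Y^{(a_n)}_{\tau_n}\longrightarrow0\quad\hbox{in probability}$$
for all $a_n\to\infty$, all uniformly bounded stopping times $\tau_n$ and all positive constants $h_n\to0$. We drop the index $n$. Let $X$ be a coordinate of $Y$, and $\Delta=X_{\tau+h}-X_\tau$. As $X$ is a nonnegative martingale, $\E[\Delta\mid\f_\tau]=0$ and $\P[X_\tau>K]\leq x_p/K$. On $\{X_\tau\leq K\}$, the lemma and the bound $1-u^{(a)}_h(1)\leq h\Psi_a(1)$ give
$$\E[\phi(\Delta)\mid\f_\tau]=\e^{X_\tau}\,\E[\e^{-X_{\tau+h}}\mid\f_\tau]-1\leq\e^{Kh\Psi_a(1)}-1+\e^Kh\kappa_a.$$
For each $K$, the right-hand side tends to $0$. Since $\phi$ is nonnegative, and bounded away from $0$ outside any neighborhood of $0$, we conclude that $\Delta\to0$ in probability. \hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{key}:} Given a state $y$ of $Y$, let $y_0=a-y_1-\cdots-y_p\geq0$ be the remaining mass. Let ${\bf b}_1,\ldots,{\bf b}_p$ be the canonical basis of $\R^p$, and set ${\bf b}_0=0$ and $q_0=0$. By (\ref{sde}) and scaling, $Y$ jumps from $y$ to $(1-r/a)y+r{\bf b}_i$ at rate $y_i\,\nu^{(a)}(dr)$, for $0\leq i\leq p$. For each $r$ these jumps have mean zero. The operator that appears in It\^o's formula for $Y$ is therefore
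$${\cal L}f(y)=\int\nu^{(a)}(dr)\sum_{i=0}^py_i\,\Big(f\big((1-r/a)y+r{\bf b}_i\big)-f(y)\Big).$$
Take $f_q(y)=\e^{-q\cdot y}$, and write
$$m=q\cdot y,\qquad\theta=\frac ra\in\,]0,1],\qquad J=\sum_{i=0}^p\frac{y_i}a\,\e^{-rq_i}.$$
Then
\begin{align*}
{\cal L}f_q(y)&=a\,\e^{-m}\int\nu^{(a)}(dr)\,(J\e^{\theta m}-1),\\
f_q(y)\sum_{i=1}^py_i\Psi_a(q_i)&=a\,\e^{-m}\int\nu^{(a)}(dr)\,(J-1+\theta m).
\end{align*}
The two integrands differ by $R=J(\e^{\theta m}-1)-\theta m$. By Jensen's inequality $\e^{-\theta m}\leq J\leq1$, so that
$$1-\e^{-\theta m}-\theta m\leq R\leq\e^{\theta m}-1-\theta m.$$
Hence $|R|\leq\sum_{k\geq2}(\theta m)^k/k!\leq\theta^2\e^m$. We have shown that, for all $y$ and $q$,
\begin{equation}\label{gen}
\Big|{\cal L}f_q(y)-f_q(y)\sum_{i=1}^py_i\Psi_a(q_i)\Big|\leq a\int\Big(\frac ra\Big)^2\nu^{(a)}(dr)=\kappa_a.
\end{equation}

Now set $G(s,y)=\exp(-u^{(a)}_{t-s}(q)\cdot y)$ for $0\leq s\leq t$. By (\ref{ode}), we have $\partial_sG=-G\sum_iy_i\Psi_a(u^{(a)}_{t-s}(q_i))$. So (\ref{gen}), applied to the vector $u^{(a)}_{t-s}(q)$, says that $|\partial_sG+{\cal L}G|\leq\kappa_a$. The local martingale in It\^o's formula for $G(s,Y_{\tau+s})$ is then bounded, and
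$$\E[G(t,Y_{\tau+t})\mid\f_\tau]-G(0,Y_\tau)=\E\Big[\int_0^t(\partial_sG+{\cal L}G)(s,Y_{\tau+s})\,ds\;\Big|\;\f_\tau\Big].$$
The right-hand side is at most $t\kappa_a$ in absolute value. \hfill$\Box$

\section{The hydrodynamic limit of block sizes}

We need the following description of the flow at a fixed time $t$. It combines Theorem 1 in \cite{BLG1} with Kallenberg's representation of processes with exchangeable increments \cite{Ka1}. The ranked jumps of $x\mapsto F_t(x)$ are distributed as the ranked block frequencies at time $t$ of the $\Lambda$-coalescent started from singletons. Given their sizes, the jumps are placed independently and uniformly, and the continuous part of $F_t$ is linear. After rescaling, we may therefore write
\begin{equation}\label{bridge}
F^{(a)}_t(x)=\beta_0x+\sum_{i\geq1}\beta_i{\bf 1}_{\{U_i\leq x\}},\qquad x\in[0,a].
\end{equation}
Here $\beta=(\beta_i)_{i\geq0}$ is a nonnegative random sequence with $a\beta_0+\sum_{i\geq1}\beta_i=a$, and the $U_i$ are uniform on $[0,a]$, independent of each other and of $\beta$. The rescaled empirical measure of the block sizes is
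$$\mu^{(a)}_t=\frac1a\sum_{i\geq1:\,\beta_i>0}\delta_{\beta_i}.$$

\begin{theorem}\label{hydro}
Under {\rm(H)}, or merely {\rm(H$'$)}, we have $\mu^{(a)}_t\to\lambda_t$ in probability in ${\cal M}_{\rm R}$ as $a\to\infty$, for each $t\geq0$.
\end{theorem}

To prove this, we compare (\ref{LK}) with its empirical counterpart
$$W^{(a)}_t(q)=q\beta_0+\int(1-\e^{-qr})\,\mu^{(a)}_t(dr).$$
Let $W^{(a)}_t(\infty)$ be the increasing limit as $q\to\infty$. It equals $\langle\mu^{(a)}_t,1\rangle$ if $\beta_0=0$, and $+\infty$ otherwise.

\begin{lemma}\label{emp}
Whatever the measure $\tilde\nu^{(a)}$, we have for $t\geq0$, $0<x<a$ and $q\in[0,\infty]$,
$$\Big|\E\big[\e^{-xW^{(a)}_t(q)}\big]-\e^{-xu^{(a)}_t(q)}\Big|\leq t\kappa_a+\frac xa.$$
\end{lemma}

\noindent{\bf Proof:} The bound does not depend on $q$, so we may assume that $q<\infty$. Put $\theta=x/a$, $z_i=1-\e^{-q\beta_i}$ and $W=W^{(a)}_t(q)$, so that $xW=q\beta_0x+\theta\sum_{i\geq1}z_i$. By (\ref{bridge}),
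$$Q:=\E[\e^{-qF^{(a)}_t(x)}\mid\beta]=\e^{-q\beta_0x}\prod_{i\geq1}(1-\theta z_i).$$
For $z\in[0,1]$ we have $\e^{-\theta z/(1-\theta)}\leq1-\theta z\leq\e^{-\theta z}$. With $s=xW/(1-\theta)$, this and the convexity of the exponential give
$$\e^{-s}\leq Q\leq\e^{-xW}=\e^{-(1-\theta)s}\leq(1-\theta)\e^{-s}+\theta.$$
Thus $|Q-\e^{-xW}|\leq\theta$. Take expectations, and apply Lemma \ref{key} with $p=1$ and $\tau=0$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{hydro}:} Let $q<\infty$. By Lemma \ref{emp}, (\ref{gronwall}) and (\ref{kappa}), the Laplace transform of $W^{(a)}_t(q)$ converges to that of the constant $u_t(q)$. Hence $W^{(a)}_t(q)\to u_t(q)$ in probability. Second differences remove the drift terms: With $h(r)=(1-\e^{-r})^2$,
$$\int\e^{-qr}h(r)\,\mu^{(a)}_t(dr)=2W^{(a)}_t(q+1)-W^{(a)}_t(q)-W^{(a)}_t(q+2)\longrightarrow\int\e^{-qr}h(r)\,\lambda_t(dr)$$
in probability. Let $f$ be continuous with compact support in $]0,\infty[$, and let $\eta>0$. The Weierstrass theorem provides a polynomial $P$ such that $|f(r)-P(\e^{-r})h(r)|\leq\eta h(r)$ for all $r>0$. Since $\langle\mu^{(a)}_t,h\rangle\leq1$ and $\langle\lambda_t,h\rangle\leq1$, and $\eta$ is arbitrary, we get $\langle\mu^{(a)}_t,f\rangle\to\langle\lambda_t,f\rangle$ in probability. Countably many such $f$ generate the vague topology, so the proof is complete. \hfill$\Box$

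\section{Small times under regular variation}

We now consider a single measure $\nu$ and its flow $F$. We write $\bar\nu(r)=\nu([r,1])$, which is $0$ for $r>1$.

\medskip
\noindent{\bf Assumption} (A). {\it The tail $\bar\nu$ varies regularly at $0$ with index $-\gamma$, where $1<\gamma<2$.}
\medskip

For $\varepsilon$ so small that $\bar\nu(\varepsilon)>0$, set
$$g(\varepsilon)=\frac1{\varepsilon\bar\nu(\varepsilon)},\qquad F^\varepsilon_t(x)=\frac1\varepsilon F_{g(\varepsilon)t}(\varepsilon x).$$
In this section $Z$, $u_t$ and $\lambda_t$ correspond to the stable mechanism
$$\Psi(q)=\frac{C}{\gamma-1}\,q^\gamma,\qquad C=\Gamma(2-\gamma).$$

We use two theorems of Karamata (\cite{BGT}, Theorems 1.5.11 and 1.7.1$'$) about a nonincreasing function $f\geq0$ on $]0,\infty[$ which is integrable at infinity.
\begin{description}
\item{(K1)} If $f$ varies regularly with index $\rho<-1$ at $0$, respectively at $\infty$, then $\int_z^\infty f(r)dr\sim zf(z)/(-1-\rho)$ as $z\to0$, respectively as $z\to\infty$.
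\item{(K2)} If $f$ varies regularly with index $\rho>-1$ at $0$, then $\int_0^\infty\e^{-qr}f(r)dr\sim\Gamma(1+\rho)f(1/q)/q$ as $q\to\infty$.
\end{description}

\begin{theorem}\label{small}
Suppose that {\rm(A)} holds, and let $0\leq x_1\leq\cdots\leq x_p$. Then, in $\D(\R_+,\R^p)$,
$$\big((F^\varepsilon_t(x_1),\ldots,F^\varepsilon_t(x_p));t\geq0\big)\xrightarrow[\varepsilon\to0]{\rm(d)}\big((Z(t,x_1),\ldots,Z(t,x_p));t\geq0\big).$$
\end{theorem}

\noindent{\bf Proof:} Take $a=1/\varepsilon$ and $\tilde\nu^{(a)}=\nu/\bar\nu(\varepsilon)$. Dividing $\nu$ by a constant slows down time by that constant, so we may take $F^{(a)}=F^\varepsilon$. We have $\Psi_a(q)=\psi(aq)/\bar\nu(1/a)$, where, by Fubini's theorem, (K1) and (K2),
$$\psi(q):=\int\phi(qr)\,\nu(dr)=q^2\int_0^\infty dr\,\e^{-qr}\int_r^\infty ds\,\bar\nu(s)\ \sim\ \frac C{\gamma-1}\,\bar\nu(1/q)\qquad\hbox{as }q\to\infty.$$
Hence (H$'$) holds, and Theorem \ref{main} applies. \hfill$\Box$

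\medskip
Before turning to the block sizes, we record two properties of $\lambda_1$. Solving (\ref{ode}) gives $u_1(q)=(C+q^{1-\gamma})^{1/(1-\gamma)}$. So $d_1=0$, and $\lambda_1$ has total mass
$$\ell=C^{1/(1-\gamma)}.$$
Moreover $\lambda_1$ has no atoms. Indeed,
$$\int\e^{-qr}\,r\lambda_1(dr)=u_1'(q)=(1+Cq^{\gamma-1})^{-\gamma/(\gamma-1)}.$$
As is classical, this is the Laplace transform of $(C\xi)^{1/(\gamma-1)}S$, where $\xi$ is a gamma variable with shape $\gamma/(\gamma-1)$, and $S>0$ is an independent stable variable with $\E[\e^{-qS}]=\exp(-q^{\gamma-1})$. This product has a density because $\xi$ does.

\begin{theorem}\label{blocks}
Suppose that {\rm(A)} holds. In the $\Lambda$-coalescent started from singletons, let $N_t(]0,r[)$ count the blocks at time $t$ whose frequency lies in $]0,r[$. Then
$$\sup_{x>0}\Big|\varepsilon N_{g(\varepsilon)}(]0,\varepsilon x[)-\lambda_1(]0,x[)\Big|\xrightarrow[\varepsilon\to0]{}0\qquad\hbox{in probability.}$$
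\end{theorem}

\noindent{\bf Proof:} We keep the notation of the previous proof. The processes $(\varepsilon N_{g(\varepsilon)}(]0,\varepsilon x[))_{x>0}$ and $(\mu^{(a)}_1(]0,x[))_{x>0}$ have the same law. By Theorem \ref{hydro}, $\mu^{(a)}_1\to\lambda_1$ vaguely, in probability. Let us show that the total masses converge as well.

Since $\psi$ varies regularly at $\infty$ with index $\gamma$, (K1) gives for every $b>0$, as $a\to\infty$,
$$\int_b^\infty\frac{dz}{\Psi_a(z)}=\frac{\bar\nu(1/a)}a\int_{ab}^\infty\frac{dz}{\psi(z)}\ \sim\ \frac b{(\gamma-1)\Psi_a(b)}\longrightarrow\Big(\frac\ell b\Big)^{\gamma-1}.$$
By (\ref{ode}), $u^{(a)}_1(\infty)$ is the value of $b$ at which the left-hand side, a decreasing function of $b$, equals $1$. Therefore $u^{(a)}_1(\infty)\to\ell$. Lemma \ref{emp} with $q=\infty$ now shows that $W^{(a)}_1(\infty)\to\ell$ in probability. In particular $\beta_0=0$ with probability tending to $1$, and $\langle\mu^{(a)}_1,1\rangle\to\langle\lambda_1,1\rangle$ in probability.

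Every sequence $a_n\to\infty$ thus has a subsequence along which, almost surely, $\mu^{(a)}_1\to\lambda_1$ vaguely and with convergence of the total masses, hence in ${\cal M}_{\rm F}$. As $\lambda_1$ has no atoms, the distribution functions converge uniformly along this subsequence. The theorem follows. \hfill$\Box$

\medskip
\noindent{\bf Remark.} Lemma \ref{emp} also gives information without Assumption (A). Let $\nu\neq0$ be arbitrary, and let $N_t$ be the total number of blocks at time $t$. Write $v_t$ for the value of $u_t(\infty)$ when the mechanism is $\psi$. Taking $a=1$ and $q=\infty$, we get
$$\big|\E[\e^{-xN_t}]-\e^{-xv_t}\big|\leq t\,\Lambda(]0,1])+x,\qquad0<x<1.$$
If $\int^\infty dq/\psi(q)=\infty$, then $v_t=\infty$, and letting $x\to0$ gives $\P[N_t<\infty]\leq t\Lambda(]0,1])$. So the coalescent does not come down from infinity. Otherwise $v_t$ is finite for $t>0$ and tends to $\infty$ as $t\to0$. The choice $x=s/v_t$, for fixed $s>0$, then shows that $N_t/v_t\to1$ in probability. By monotonicity, $N_t<\infty$ a.s.\ for all $t>0$. We recover in this way Schweinsberg's criterion \cite{Sch} in the form given in \cite{BLG3}, together with the weak law corresponding to the almost sure result of \cite{BBL1}.

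\end{document}
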